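\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Four-wave Kelvin cascade and a reduced bottleneck in polarized superfluid turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study energy transfer below the intervortex distance $\ell$ in a polarized vortex tangle at zero temperature. Existing theories of the weak Kelvin-wave cascade treat each line as isolated. The transfer is then a six-wave process, and the energy at the scale $\ell$ exceeds the Kolmogorov value by the factor $\Lambda^{10/3}$, where $\Lambda=\ln(\ell/a_0)$ and $a_0$ is the core radius. We show that the strain $s$ imposed by neighboring lines opens a four-wave process $1\leftrightarrow3$, whose resonant amplitude is $sk^2$. The resulting kinetic equation has a local solution with constant energy flux $\ve$, $\E_k\propto\ve^{1/3}s^{-2/3}k^{-1/3}$, whose prefactor we find. Up to a numerical factor, this solution bounds every monotone spectrum with the same flux, provided that other processes do not return energy to large scales. With the matching condition used for the original estimate, the bottleneck in a disordered bundle falls from $\Lambda^{10/3}$ to at most $\Lambda^2$. The effective viscosity rises from $\kappa/\Lambda^5$ to at least $\kappa/\Lambda^3$, where $\kappa$ is the circulation quantum. No reconnections are required.
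\end{abstract}

\maketitle

\section*{Introduction}

Turbulence in a superfluid near zero temperature is a tangle of quantized vortex lines. At scales above the intervortex distance $\ell$ it can imitate the Kolmogorov (K41) cascade, with the spectrum $\E^{\rm K41}_k\simeq\ve^{2/3}k^{-5/3}$ and the energy flux $\ve$ per unit mass. Below $\ell$ the energy is carried by Kelvin waves. The passage between these regimes fixes the effective viscosity $\nu'=\ve\ell^4/\kappa^2$, which converts measured line densities into dissipation rates~\cite{VN}.

L'vov, Nazarenko and Rudenko~\cite{LNR} considered this passage for a polarized tangle, in which the lines form bundles and rarely reconnect. For the waves they used the six-wave spectrum of Kozik and Svistunov (KS)~\cite{KS04},
\begin{equation}\label{KS}
\E^{\rm KS}_k\simeq\Lambda\,(\kappa^7\ve/\ell^8)^{1/5}k^{-7/5},
\end{equation}
with $\Lambda=\ln(\ell/a_0)\gg1$. They concluded that energy accumulates at the crossover:
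\begin{equation}\label{old}
R\equiv\E_{1/\ell}\big/\E^{\rm K41}_{1/\ell}\simeq\Lambda^{10/3},\qquad \nu'\simeq\kappa/\Lambda^5 .
\end{equation}
Models with a gradual crossover were developed in Refs.~\cite{LNR08,Boue15}.

The spectrum (\ref{KS}) was later disputed. A nonlocal six-wave theory gave $k^{-5/3}$ instead~\cite{LLNR,LN,Boue11}, and was in turn criticized for violating tilt symmetry~\cite{KS10,Sonin}. Kozik and Svistunov have now traced the disagreement to the core regularization and restored \Eq{KS}~\cite{KS26}. Both theories concern an isolated line, and in both the flux at $k\sim1/\ell$ is of tenth order in the slope of the line. This high order is the origin of the large exponents in \Eq{old}.

Two ways around the bottleneck have been proposed: a chain of reconnection-driven cascades~\cite{KS08}, and growth of line length in large-scale velocity gradients, recently seen in simulations~\cite{Bes}. Both lie outside the weak-wave setting of Ref.~\cite{LNR}.

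In this paper we show that \Eq{old} must be changed within that setting. A line in a bundle is strained by its neighbors. The strain breaks both the axial symmetry and the integrability that forbid four-wave transfer, and the flux becomes of sixth order in the slope. We derive the amplitude, solve the kinetic equation, and prove a bound for spectra of arbitrary monotone shape. These steps rest on the standard weak-turbulence closure~\cite{ZLF}. The final step, matching to the classical cascade, is an order-of-magnitude estimate made as in Ref.~\cite{LNR}.

\section{Strain in a polarized vortex tangle}

Locally, we regard the tangle as a bundle of parallel lines. Choose one of them as the $z$ axis, and let $w(z,t)=x+iy$ be its displacement. A neighbor crossing the transverse plane at $w_j$ induces the velocity $v_x+iv_y=i\kappa/[2\pi(w-w_j)^*]$. Let $d\sim\ell$ be the distance to the nearest neighbor. For $|w|\ll d$, the sum over neighbors is
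\begin{align}
v_x+iv_y&=v_0-i\sigma w^*+O(\kappa|w|^2/d^3),\nonumber\\
\sigma&=\frac{\kappa}{2\pi}\sum_j\frac1{(w_j^*)^{2}} .\label{sigma}
\end{align}
The constant $v_0$ disappears in the frame moving with the line. The second term is a plane strain with principal rates $\pm|\sigma|$. Short waves on the neighbors induce velocities that are exponentially small in $kd$. The strain, in contrast, acts on waves of every length.

We characterize it by
\begin{equation}\label{chi}
s\equiv\langle|\sigma|^2\rangle^{1/2}\equiv\chi\,\kappa/\ell^2 .
\end{equation}
One neighbor gives $s=\kappa/2\pi d^2$. Uncorrelated neighbors of density $\ell^{-2}$ outside a disk of radius $d$ give $s^2=\kappa^2/4\pi d^2\ell^2$. Thus in a disordered bundle $\chi$ is a number independent of $\Lambda$, however well the lines are aligned. It vanishes in a perfect triangular lattice, so we keep it as a parameter.

To leading order in $\Lambda$, self-induction is given by the local induction approximation (LIA). Adding \Eq{sigma} to its Hamiltonian form~\cite{Svi}, we have
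\begin{align}
i\dot w&=\frac{\delta H}{\delta w^*}=-\beta\Big(\frac{w'}{\sqrt{1+|w'|^2}}\Big)'+\sigma w^*,\label{eom}\\
H&=\int\Big[2\beta\sqrt{1+|w'|^2}+{\rm Re}\,(\sigma w^{*2})\Big]dz .\nonumber
\end{align}
Here $\beta=\kappa\Lambda/4\pi$ and primes denote $\partial_z$. The physical energy is $\rho\kappa H/2$, where $\rho$ is the density.

For $\sigma=0$, \Eq{eom} is integrable~\cite{Has} and conserves the wave action $\int|w|^2dz$. The linear effect of strain is classical: it makes short waves elliptical and long ones unstable~\cite{Crow,MS}. The usual model of nearly parallel filaments~\cite{KMD} contains the strain but linearizes the self-induction. The process found below needs both the strain and the nonlinearity.

\section{Kinetics of Kelvin waves on a strained line}

First let $\sigma$ be constant. With $w=\sum_ka_ke^{ikz}$, the Hamiltonian per unit length is, through fourth order,
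\begin{align}
\mathcal H={}&\sum_k\Big[\omega_k|a_k|^2+{\rm Re}\,(\sigma a_k^*a_{-k}^*)\Big]\nonumber\\
&-\frac\beta4\sum_{k_1+k_2=k+p}k_1k_2\,k\,p\;a_{k_1}^*a_{k_2}^*a_ka_p ,\label{H}
\end{align}
where $\omega_k=\beta k^2$. For $k\ell\gg1$ we have $|\sigma|\ll\omega_k$. The Bogoliubov transformation
\begin{equation}\label{Bog}
a_k=b_k-\frac{\sigma}{2\omega_k}\,b^*_{-k}+O(|\sigma|^2/\omega_k^2)
\end{equation}
diagonalizes the quadratic part and leaves the frequency unchanged to first order in $\sigma$.

Insert \Eq{Bog} into the quartic part. The terms of type $2\leftrightarrow2$ have only trivial resonances, which renormalize $\beta$. The terms linear in $\sigma$ come from replacing $a_p$ or $a_k$ by the second term of \Eq{Bog}. These two choices contribute equally. Writing $p=-k_3$ and $b_j=b_{k_j}$, their sum is
\[
-\frac\sigma4\sum_{k=k_1+k_2+k_3}\frac{k\,k_1k_2}{k_3}\,b_kb_1^*b_2^*b_3^* .
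\]
The terms linear in $\sigma^*$ are the complex conjugates. There are no cubic terms, so no exchange diagrams contribute at this order. After symmetrization,
\begin{align}
\mathcal H_{1\leftrightarrow3}&=\frac16\sum_{k=k_1+k_2+k_3}V\,b_kb_1^*b_2^*b_3^*+{\rm c.c.},\nonumber\\
V&=-\frac{\sigma k}{2}\,\frac{k_1^2k_2^2+k_2^2k_3^2+k_3^2k_1^2}{k_1k_2k_3}.\label{Voff}
\end{align}

The numerator equals $e^2-2k\,k_1k_2k_3$, where $e=k_1k_2+k_2k_3+k_3k_1$. Since $2e=k^2-k_1^2-k_2^2-k_3^2$, the resonance condition $\omega_k=\omega_1+\omega_2+\omega_3$ is just $e=0$. On the whole resonant manifold, therefore,
\begin{equation}\label{V}
V=\sigma k^2 .
\end{equation}

For example, waves of amplitudes $A$ and $A'$ with wave numbers $2p$ and $-p$ drive the mode $3p$ with the resonant force $\frac92p^2\sigma^*A^2A'$. Direct iteration of \Eq{eom} gives the same result.

Physically, the strain has azimuthal number two and absorbs the angular momentum needed to create two extra wave quanta. The amplitude (\ref{V}) survives at leading order in $\Lambda$. For comparable wave numbers, the nonlocal Biot-Savart terms change the coefficients of \Eq{H}, and hence $V$, by a relative amount $O(1/\Lambda)$. The regularization issue of Ref.~\cite{KS26} therefore does not affect it.

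In a real bundle $\sigma$ varies over lengths $\gtrsim\ell$ and times $\gtrsim\ell^2/\beta$. This shifts the resonance conditions by amounts small compared with $k$ and $\omega_k$. Summing the transition rate over the Fourier components of $\sigma$ then replaces $|\sigma|^2$ by $s^2$.

Normalize the wave action by $\langle|w|^2\rangle=\int n_k\,dk$. The random-phase closure~\cite{ZLF} gives
\begin{align}
\frac{\partial n_k}{\partial t}=\frac{\pi s^2}{3}\int\big[&k^4F_{k,123}\,\delta_{k,123}\nonumber\\
&-3k_1^4F_{1,k23}\,\delta_{1,k23}\big]dk_1dk_2dk_3,\label{KE}
\end{align}
where
\begin{align*}
F_{k,123}&=n_1n_2n_3-n_k(n_1n_2+n_2n_3+n_3n_1),\\
\delta_{k,123}&=\delta(k-k_1-k_2-k_3)\,\delta(\omega_k-\omega_1-\omega_2-\omega_3).
\end{align*}
This has the structure and resonances of the effective $1\leftrightarrow3$ equation of Refs.~\cite{LN,Boue11}. There the vertex is $kk_1k_2k_3$ times the mean-square tilt. Here it is $sk^2$, and it reflects a physical anisotropy that no rotation can remove.

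\section{Four-wave cascade spectrum}

Consider spectra that are even in $k$. The energy spectrum per unit mass, defined for $k>0$, is $\E_k=\kappa\omega_kn_k/\ell^2$.

Put $k_i=q_ik$. The resonant manifold $\sum q_i=\sum q_i^2=1$ is a circle made of six arcs, which differ by permutations of the $q_i$. One arc is
\begin{equation}\label{q}
q_1=\frac{1+u}{\Delta},\quad q_2=\frac{u(1+u)}{\Delta},\quad q_3=-\frac u\Delta,
\end{equation}
with $\Delta=1+u+u^2$ and $0<u\le1$. On it $1>q_1\ge q_2>|q_3|$. Integration of the two delta functions over $q_1$ and $q_2$ gives $|dq_3|/2(q_1-q_2)=du/2\Delta$. Hence, for any even test function $\phi_k$,
\begin{align}
\frac{d}{dt}\int\phi_kn_k\,dk=\frac{2\pi s^2}{\beta}&\int_0^1\frac{du}\Delta\int_0^\infty dk\,k^4F_{k,123}\nonumber\\
&\times(\phi_k-\phi_1-\phi_2-\phi_3).\label{weak}
\end{align}

To obtain the energy flux through the wave number $K$, take $\phi_k=\kappa\omega_k/2\ell^2$ for $|k|>K$ and zero otherwise. With $\E_i=\E_{|q_i|k}$ and $\sum q_i^2=1$, the result is
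\begin{equation}\label{flux}
\ve(K)=g\int_0^1\frac{du}{\Delta\,(q_1q_2q_3)^2}\int_0^\infty B\,\Theta\,dk ,
\end{equation}
where
\begin{align}
g&=\frac{\pi s^2\ell^4}{\kappa^2\beta^3}=\frac{64\pi^4s^2\ell^4}{\kappa^5\Lambda^3},\nonumber\\
B&=\sum_iq_i^2\,\E_j\E_l\,(\E_i-\E_k),\label{B}\\
\Theta&=\sum_iq_i^2\,\mathbf 1\{|q_i|k<K<k\}.\nonumber
\end{align}
Here $\{i,j,l\}=\{1,2,3\}$ and $\mathbf 1$ is the indicator function. If $\E_k$ is nonincreasing, then $B\ge0$, so every quartet carries energy toward short waves.

For a power law $\E_k=Ak^{-y}$ the $k$ integral is elementary. It gives $\ve(K)=gA^3I(y)K^{1-3y}$, with
\begin{equation}\label{I}
I(y)=\int_0^1\frac{du}{\Delta}\,\frac{1-\sum|q_i|^{2+y}}{|q_1q_2q_3|^{2+y}}\sum_iq_i^2\,\frac{|q_i|^{3y-1}-1}{1-3y}.
\end{equation}
At $y=1/3$ the last fraction is replaced by $\ln(1/|q_i|)$. The value $y=0$ is thermal equilibrium and carries no flux.

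The only possible singularity is at $u\to0$, where $1-q_1\approx u^2$ and $q_2\approx|q_3|\approx u$. This limit contains all quartets with widely different wave numbers, so it tests infrared and ultraviolet locality together. The integrand behaves as
\[
\begin{array}{ll}
u^{2y-1}, & y<0,\\
u^{y-1}, & 0<y<1/3,\\
u^{-2/3}\ln(1/u),\quad & y=1/3,\\
u^{-2y}, & y>1/3 .
\end{array}
\]
Apart from equilibrium, the flux is therefore finite exactly for $0<y<1/2$. It is positive throughout this window, because $|q_i|<1$. It is independent of $K$ only at $y=1/3$.

Thus \Eq{KE} has exactly one local, even power-law solution with a constant nonzero flux:
\begin{equation}\label{main}
\E_k=C\,\Lambda\Big(\frac{\kappa^5\ve}{s^2\ell^4}\Big)^{1/3}k^{-1/3},
\end{equation}
that is, $n_k\propto|k|^{-7/3}$. The constant is $C=[64\pi^4I(1/3)]^{-1/3}\approx0.016$ (Appendix~\ref{A}).

We can now compare the two channels. Let $\alpha_k^2=2k^3n_k=8\pi\ell^2k\E_k/\kappa^2\Lambda$ be the mean-square slope per unit $\ln k$. Equations (\ref{main}) and (\ref{KS}) read
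\begin{equation}\label{two}
\ve_4\simeq\frac{\kappa s^2\alpha_k^6}{\ell^2k^2},\qquad
\ve_6\simeq\frac{\kappa^3k^2\alpha_k^{10}}{\ell^2}.
\end{equation}
The four-wave process dominates when $s\gg\kappa k^2\alpha_k^2$. For a given flux this means $k\ll k_*$, where
\begin{equation}\label{kstar}
k_*\simeq\big(s^5/\kappa^2\ve\ell^2\big)^{1/8}.
\end{equation}
At fixed $s$ and $\ell$, $k_*$ grows without limit as $\ve\to0$. Sufficiently weak turbulence on a strained line therefore always begins with the spectrum (\ref{main}).

\section{A bound for spectra of arbitrary shape}

Near the crossover the spectrum need not be a power law, and several transfer mechanisms may act together. Nevertheless, the positivity of $B$ limits how much energy can accumulate.

Let \Eq{flux} apply to wave numbers above some $k_0$. Denote by $\ve_{\rm loc}(K)$ the part of the flux due to quartets with $1/2\le u\le1$ whose wave numbers all exceed $k_0$. For these quartets $2/7\le|q_3|\le1/3$. We make two assumptions:

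(i) $\E_k$ is nonincreasing for $k\ge k_0$ and tends to zero.

(ii) $\ve_{\rm loc}(K)\le\ve$ for all $K\ge k_0$.

\noindent The second holds in a steady cascade with total flux $\ve$ whenever the remaining processes, taken together, do not carry energy backward. We show that, for all $k\ge7k_0/2$,
\begin{equation}\label{bound}
gk\,\E_k^3\le\frac{56}{9}\,\ve .
\end{equation}
In other words, $\E_k$ lies below the right-hand side of \Eq{main} with $C$ replaced by $0.1$.

By (i), $\E_3\ge\E_2\ge\E_1\ge\E_k$. Since $\sum q_i^2=1$, \Eq{B} gives
\begin{equation}\label{Blow}
B\ge\E_1^2(\E_1-\E_k)\ge\tfrac13(\E_1^3-\E_k^3).
\end{equation}
Fix $p\ge7k_0/2$ and put $K_0=2p/7$. Multiply (ii) by $K^{-2}$ and integrate over $K>K_0$. All contributions are nonnegative, so we may keep only $k\ge p$. For such $k$ we have $|q_i|k\ge K_0$, and
\[
\int_{K_0}^\infty\Theta\,\frac{dK}{K^2}=\frac{\sum|q_i|-1}{k}=\frac{2|q_3|}{k}.
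\]
The remaining $k$ integral telescopes:
\[
\int_p^\infty\big(\E_{q_1k}^3-\E_k^3\big)\frac{dk}k=\int_{q_1p}^p\E_k^3\frac{dk}k\ge\E_p^3\ln\frac1{q_1}.
\]
Combining these relations, we find
\begin{equation}\label{mid}
\frac{\ve}{K_0}\ge\frac{g\E_p^3}{3}\int_{1/2}^1\frac{2|q_3|\ln(1/q_1)}{\Delta\,(q_1q_2q_3)^2}\,du .
\end{equation}
From \Eq{q}, $\ln(1/q_1)\ge1-q_1=\Delta q_3^2$ and $q_1q_2=|q_3|(1+|q_3|)$. The integrand is thus at least $2/[|q_3|(1+|q_3|)^2]\ge27/8$. Hence $7\ve/2p\ge9g\E_p^3/16$, which is \Eq{bound}.

The solution (\ref{main}) shows that the bound is sharp up to its constant. There is also a converse, proved in Appendix~\ref{Bapp}. If the four-wave process alone carries a constant flux at all wave numbers, then every nonincreasing solution that tends to zero obeys $gk\E_k^3\ge c\,\ve$, with an absolute constant $c>0$. The exponent $1/3$ therefore does not depend on a power-law ansatz.

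\section{Bottleneck at the crossover scale}

From here on we give scaling estimates. As in Ref.~\cite{LNR}, we extend the wave spectrum to $k\sim1/\ell$ and drop numerical factors. The bound (\ref{bound}) then relates the pile-up to the effective viscosity:
\begin{equation}\label{Rnu}
R\lesssim\Lambda\,\big(\kappa/\chi^2\nu'\big)^{1/3}.
\end{equation}
For $\chi\sim1$ the two values in \Eq{old} violate this inequality by a factor $\Lambda^{2/3}$.

To determine $R$ and $\nu'$ separately, we adopt the matching condition of Ref.~\cite{LNR}. It requires the motions at the scale $\ell$ to supply the vorticity $\kappa/\ell^2$, so that
\begin{equation}\label{match}
\E_{1/\ell}\simeq\kappa^2/\ell .
\end{equation}
Substitution into \Eq{main} gives $\ve\simeq\chi^2\kappa^3/\Lambda^3\ell^4$, and so
\begin{equation}\label{new}
R\simeq\chi^{-4/3}\Lambda^2,\qquad\nu'\simeq\chi^2\kappa/\Lambda^3 .
\end{equation}
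If further forward channels operate, \Eq{bound} makes these an upper estimate for $R$ and a lower estimate for $\nu'$.

Equation (\ref{kstar}) now becomes $k_*\ell\simeq(\chi\Lambda)^{3/8}$. So \Eq{new} replaces \Eq{old} whenever $\chi\gg1/\Lambda$, which requires only weak disorder in the bundle. For $\chi\sim1$ the flux is larger than in Ref.~\cite{LNR} by $\Lambda^2$, and the line density at given flux is smaller by $\Lambda$.

On the classical side we retain the warm cascade~\cite{CN,LNR}. Its thermalized part, $\E_k\simeq\kappa^2\ell k^2$, meets the K41 spectrum at $k\ell\simeq R^{-3/11}$. For $\chi\sim1$ the full spectrum is
\begin{equation}\label{full}
\E_k\propto\begin{cases}
k^{-5/3},& k\ell\ll\Lambda^{-6/11},\\
k^{2},& \Lambda^{-6/11}\ll k\ell\ll1,\\
k^{-1/3},& 1\ll k\ell\ll\Lambda^{3/8},\\
k^{-7/5},& \Lambda^{3/8}\ll k\ell .
\end{cases}
\end{equation}
In the last range the four-wave transfer is nonlocal and is dominated by waves near $k_*$. By \Eq{flux} it is of order $g\E_K\int\E_p^2\,dp\simeq\ve\,\E_K/\E_{k_*}$. It therefore dies out and leaves the KS cascade intact.

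\section{Weakness of turbulence and other couplings}

We check the approximations for $\chi\sim1$. In the new range
\[
\alpha_k^2\simeq(k\ell)^{2/3}/\Lambda\lesssim\Lambda^{-3/4}\ll1 .
\]
The displacement $\alpha_k/k$ is much less than $\ell$, so the waves cause no reconnections and the expansion (\ref{sigma}) holds. The parameter of \Eq{Bog} is $s/\omega_k\simeq1/\Lambda(k\ell)^2\ll1$. The cascade rate,
\[
\tau_k^{-1}\simeq\frac{\ve}{k\E_k}\simeq\frac{\kappa}{\Lambda^3\ell^2}\,(k\ell)^{-2/3},
\]
is much smaller than $\omega_k$. It is also smaller than the rate $\kappa/\ell^2$ at which the bundle rearranges, which justifies averaging over $\sigma$.

The lines of a bundle are themselves bent by angles $\alpha\sim\Lambda^{-1/2}$ on the scale $\ell$. This produces further couplings, which we only estimate.

Curvature and axial shear give cubic vertices, but three short waves cannot resonate. At second order the curvature $\alpha/\ell$ could give a four-wave amplitude $\beta\alpha^2k^2/\ell^2$. This term cancels because the LIA is integrable on any background, and the remainder is smaller than \Eq{V} by $1/\Lambda$. The five-wave process induced by curvature~\cite{KS10} is of higher order in the wave amplitude.

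The line is also stretched at a fluctuating rate $\gamma\sim\alpha^2\kappa/\ell^2$. Short waves then diffuse in $\ln k$ at the rate $\gamma^2\ell/\beta k\simeq\tau_k^{-1}(k\ell)^{-1/3}$. This competes with the cascade only at $k\ell\sim1$ and does not change the exponents in \Eq{new}.

Finally, three-wave interactions among different lines decay exponentially in $k\ell$. They may extend the thermalized range by a factor of order $\ln\Lambda$. We therefore expect \Eq{new} to hold up to powers of $\ln\Lambda$.

\section*{Summary and Discussion}

The strain of neighboring vortices lowers the order of the leading Kelvin-wave resonance from six to four. Within weak-turbulence theory we obtained the amplitude (\ref{V}), the cascade spectrum (\ref{main}) and the bound (\ref{bound}). With the matching condition (\ref{match}), they replace the bottleneck $\Lambda^{10/3}$ by $\Lambda^2$ and the viscosity $\kappa/\Lambda^5$ by $\kappa/\Lambda^3$. The six-wave cascade of Refs.~\cite{KS04,KS26} takes over only beyond $k_*$, and in a disordered bundle it no longer sets the flux.

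A related change of wave action was found by Yang~\cite{Yang}, in which one Kelvin wave splits into two while emitting sound. The present process needs no compressibility, and a static strain is enough to drive it. It also differs from the mechanism of Ref.~\cite{Bes}, which uses the strain along the line and transfers energy by increasing line length. That mechanism and reconnections~\cite{KS08} may reduce the bottleneck further in real tangles, in agreement with our inequalities.

We have not derived \Eq{match}, and its numerical factor enters the flux cubed. For this reason we make no quantitative comparison with measured values of $\nu'$. Moreover, $\Lambda^{3/8}$ is below three in helium, so the $k^{-1/3}$ range should be short there, and the constant $C$ is approached slowly as the range grows. The bound (\ref{bound}) involves only quartets of comparable wave numbers and is not affected by this slow convergence.

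A direct test would use one weakly forced line in an imposed strain, with a period short enough that $\omega_k>s$ for all nonzero modes. The theory predicts $\E_k\propto s^{-2/3}k^{-1/3}$ up to a wave number $k_*\propto s^{5/8}\ve^{-1/8}$.

\appendix

\section{The constant of the spectrum}\label{A}

Set $y=1/3$ and $u=t^3$ in \Eq{I}. Then $I(1/3)=3\int_0^1h\,dt$, with
\[
h=\frac{t^2}{\Delta}\,\frac{1-\sum|q_i|^{7/3}}{|q_1q_2q_3|^{7/3}}\sum_iq_i^2\ln\frac1{|q_i|}.
\]
For small $t$, $h=h_0+O(t^3\ln t)$, where
\[
h_0=\big(\tfrac73-2t\big)(1-6\ln t),\qquad3\int_0^1h_0\,dt=37 .
\]
At $t=0,\frac18,\dots,1$ the difference $h-h_0$, evaluated by hand, is
\begin{gather*}
0,\ \ -0.03,\ \ -0.12,\ \ -0.17,\ \ -0.02,\\
0.36,\ \ 0.87,\ \ 1.35,\ \ 1.69 .
\end{gather*}
Simpson's rule gives $\int_0^1(h-h_0)\,dt\approx0.38$. Hence $I(1/3)\approx38$ and $C\approx0.016$.

Quartets with $u<u_0\ll1$ contribute about $7u_0^{1/3}[7+2\ln(1/u_0)]$ to $I(1/3)$. This tends to zero, but slowly.

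\section{Lower bound for monotone solutions}\label{Bapp}

Let $\E_k$ be nonincreasing on $(0,\infty)$ and tend to zero, and let the flux (\ref{flux}) equal $\ve$ for all $K$. Use units with $g=\ve=1$. In this Appendix $\lesssim$ denotes an inequality up to an absolute constant. Every quartet carries a nonnegative flux, so \Eq{bound} holds for all $k$ and gives $\E_k\le2k^{-1/3}$.

Average \Eq{flux} over $1<K<2$. From \Eq{q},
\[
1-q_1\le u^2,\quad q_1\ge\tfrac23,\quad u/3\le|q_3|\le q_2\le u .
\]
The averaged $\Theta$ therefore vanishes outside $1<k<6/u$. Its $i=1$ term vanishes for $k>3$ and is at most $(1-q_1)k\le3u^2$ otherwise. The other two terms are at most $u^2$ each. Thus the averaged $\Theta$ is at most $5u^2$.

Next, \Eq{B} and the upper bound on $\E_k$ give
\begin{align*}
B&\le\E_3^2(\E_1-\E_k)+2u^2\E_3^2\E_1\\
&\lesssim(uk)^{-2/3}(\E_1-\E_k)+u^{4/3}/k .
\end{align*}
Rescaling $k$ in the term containing $\E_1$, we obtain
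\begin{align*}
\int_1^{6/u}&k^{-2/3}(\E_1-\E_k)\,dk\le q_1^{-1/3}\int_{q_1}^1k^{-2/3}\E_k\,dk\\
&+(q_1^{-1/3}-1)\int_1^{6/u}k^{-2/3}\E_k\,dk\lesssim u^2\ln\frac6u .
\end{align*}
Since $(q_1q_2q_3)^{-2}\lesssim u^{-4}$, the $u$ integrand of the averaged flux is $\lesssim u^{-2/3}\ln(6/u)$. There is thus an absolute $u_0>0$ such that quartets with $u<u_0$ carry at most half of the flux.

In the remaining quartets all wave numbers exceed $u_0/3$, so $B\le\E_1\E_2\E_3\le\E_{u_0/3}^3$. Their domain of integration and their kernel are bounded in terms of $u_0$ alone. They carry at least half of the flux, and hence $\E_{u_0/3}^3\gtrsim1$.

The rescaling $\E_k\to\lambda^{1/3}\E_{\lambda k}$ preserves all the assumptions. Therefore $k\E_k^3\gtrsim1$ for every $k$, as claimed.

\end{document}
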